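\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{outline}[thm]{Outline}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\hE{\widehat{\bf E}}
\def\hP{\widehat{\bf P}}
\def\tE{\widetilde{\bf E}}
\def\tP{\widetilde{\bf P}}
\def\hZ{\widehat Z}
\def\one{{\bf 1}}
\def\rt{{\bf 0}}
\def\ee{\varepsilon}
\def\GW{{\tt GW}}
\def\Wb{\overline W}
\def\Fb{\overline F}

\begin{document}

\begin{center}
{\large\bf Sharp Integrability of the Invasion Density on Galton-Watson Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Invasion percolation selects a ray of a Galton-Watson tree. Michelen, Pemantle and Rosenberg showed, under strong hypotheses on the offspring law, that this ray has a density $D$ with respect to the limit-uniform measure, and suggested that $D$ might lie in some $L^q$. For every offspring law of finite variance we determine exactly which real powers of $D$ are integrable. For $q>1$, almost surely $D\in L^q$ if and only if $q<q_c$. The exponent $q_c\in(1,\infty]$ is given by a variational criterion; it can be infinite, and it can be arbitrarily close to $1$. Negative powers are governed by a sharp moment condition with a logarithmic correction. Neither $D$ nor $1/D$ is bounded unless the tree is regular.
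\end{abstract}

{\bf Keywords}: Backbone, branching random walk, limit uniform, pivot, Poisson point process, Radon-Nikodym derivative.

\section{Introduction}

If invasion percolation is used to pick a ray of a random tree, how badly can it over-sample or under-sample some of the rays?

The procedure gives each vertex an independent uniform weight and grows a cluster from the root by repeatedly adding the lightest neighboring vertex. On a Galton-Watson tree $T$ the cluster contains exactly one ray, the {\em backbone}. Its law given $T$ is the {\em invasion measure} $\nu_T$. The benchmark is the {\em limit-uniform measure} $\mu_T$, the limit of the uniform measures on the generations of $T$.

The backbone was analyzed on regular trees in~\cite{AGHS,Goo}, on the Poisson-weighted infinite tree in~\cite{AGK}, and for power-law offspring, averaged over the tree, in~\cite{GH}. Critical and near-critical Bernoulli percolation on a fixed Galton-Watson tree is studied in~\cite{MPR2,Mic,AV,AB}. The comparison of $\nu_T$ with $\mu_T$ is due to Michelen, Pemantle and Rosenberg~\cite{MPR}. Let $Z\ge1$ be the offspring variable, $m$ its mean, and $\alpha=\log m/\log(1/\P[Z=1])$. Their Theorem~1.1 gives $\nu_T\ll\mu_T$ when $Z$ has $t$ moments and
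$$2t^2\alpha^2+(3t^2+5t)\alpha-t^2+11t-4<0 .$$
This requires more than ten moments and $\P[Z=1]<m^{-3.5}$. They mention a density in $L^q$ as the best comparison one could hope for. We know of no earlier result on that question.

We answer it for all exponents, keeping only the standing assumption $\E Z^2<\infty$ of~\cite{MPR}. Let $\phi$ be the generating function of $Z$, let $p_c=1/m$, and let $g(T,p)$ be the probability, given $T$, that Bernoulli$(p)$ percolation connects the root to infinity. Define
\begin{equation}\label{eq:Lambda}
\Lambda_q(p,r):=\big(m^{1-1/q}p\big)^r\,\phi'\Big(\E\big[(1-p\,g(T,p))^r\big]\Big),
\end{equation}
and consider the condition
\begin{equation}\label{Cq}
\text{some nonincreasing } r:(p_c,1]\to(0,q]\text{ satisfies }\Lambda_q(p,r(p))<1\text{ for all }p\in(p_c,1].\tag{$C_q$}
\end{equation}
For negative powers we use the functions
$$\Phi_s(x):=\begin{cases}x,&0<s<1,\\ x\log(e+x),&s=1,\\ x^s\,[\log(e+x)]^{1-s},&s>1.\end{cases}$$

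\begin{thm}\label{th:main}
Let $Z\ge1$ be non-constant with $\E Z^2<\infty$. Almost surely $\nu_T$ has a density $D$ with respect to $\mu_T$, and the following hold.
\begin{enumerate}[(i)]
\item For $1<q<\infty$, the integral $\int D^q\,d\mu_T$ is almost surely finite if \eqref{Cq} holds and almost surely infinite otherwise. The set of $q>1$ for which \eqref{Cq} holds is an open interval $(1,q_c)$ with $1<q_c\le\infty$.
\item For $0<s<\infty$, the integral $\int D^{-s}\,d\mu_T$ is almost surely finite if $\E[Z\Phi_s(Z)]<\infty$ and almost surely infinite otherwise.
\item Almost surely $\operatorname{ess\,sup}D=\infty$ and $\operatorname{ess\,inf}D=0$.
\end{enumerate}
\end{thm}

When $Z$ is constant, $D\equiv1$. By H\"older's inequality, (i) and (ii) give
$$c\,\mu_T(A)^{1+1/s}\le\nu_T(A)\le C\,\mu_T(A)^{1-1/q}$$
for all sets of rays $A$, whenever $1<q<q_c$ and $0<s<1$, with constants depending on $T,q,s$. They also show that the relative entropy is finite in both directions. The size of $q_c$ is not a matter of moments, as the following bounded examples show. Both satisfy the hypothesis of~\cite{MPR}.

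\begin{pr}\label{pr:examples}
(a) If $d\le Z\le 6d/5$ and $d$ exceeds an absolute constant, then $q_c=\infty$.

(b) If $\P[Z=n+2]=1/n=1-\P[Z=2]$, so that $m=3$, then $q_c\to1$ as $n\to\infty$.
\end{pr}

The exponent $r(p)$ cannot simply be set equal to $q$. Indeed, for $p_c<p<1/\min Z$ the variable $g(T,p)$ takes arbitrarily small values, so $\Lambda_q(p,q)^{1/q}\to mp>1$ as $q\to\infty$, even in example~(a). We do not know whether the monotonicity of $r$ in \eqref{Cq} is redundant.

The argument of~\cite{MPR} compares the two measures one split at a time. We instead write the density as an average, over the pivot sequence of the backbone, of products of independent variables. The pivots form a marked Poisson process, and this shows that pivots near $p_c$ are harmless for every $q$. Pivots away from $p_c$ produce the partition function of a time-inhomogeneous branching random walk. We bound it by fractional moments as in~\cite{KP}. Monotone exponents are familiar in this role from the generalized random energy model~\cite{Der} and from branching random walks through interfaces~\cite{Mal}. Divergence at $q=q_c$ itself comes from the many ways in which the pivot can creep downward near a fixed value. Over $n$ steps these contribute a factor $e^{cn^{1/4}}$, which outweighs all polynomial losses.

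Section~\ref{sec:prelim} sets up notation and gives a formula for $\nu_T$. Section~\ref{sec:g} contains the estimates on $g(T,p)$, and Section~\ref{sec:pivot} treats the pivots. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} and Proposition~\ref{pr:examples} in Section~\ref{sec:ex}. A list of notation follows the references.

\section{Construction and preliminary results}\label{sec:prelim}

The hypotheses of Theorem~\ref{th:main} are in force throughout. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the offspring law and on parameters that have been fixed.

\subsection{Galton-Watson trees}

Trees are ordered, with root $\rt$, and $\GW$ is the law of $T$. A vertex $v$ of depth $|v|=n$ has ancestors $\rt=v_0,v_1,\dots,v_n=v$, has $\deg v$ children, and is the root of the subtree $T(v)$. Rays through $v$ are identified with rays of $T(v)$, and the mass that a measure $\nu$ gives them is written $\nu(v)$. Since generation sizes tend to infinity,
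\begin{equation}\label{eq:01}
\text{a property of positive $\GW$-probability almost surely holds for some }T(v).
\end{equation}

Let $Z_n$ be the size of generation $n$, let $W=\lim m^{-n}Z_n$, and let $\Wb=\sup_{n\ge0}m^{-n}Z_n\ge1$. Write $W(v)$ and $\Wb(v)$ for the same quantities in $T(v)$. Then $W>0$ almost surely and $\E W=1$. By~\cite{BD} and Doob's inequality, $\E\Wb^t<\infty$ whenever $t>1$ and $\E Z^t<\infty$. We work with
$$\lambda_T:=W\mu_T,\qquad \lambda_T(v)=m^{-|v|}W(v).$$
Replacing $\mu_T$ by $\lambda_T$ affects none of the assertions of Theorem~\ref{th:main}.

For $v\ne\rt$, let $\sigma_v$ record the rank of $v$ in its family and the subtrees of its siblings. We use the size-biased tree of~\cite{LPP}. Under $\hP$, let $\sigma_1,\sigma_2,\dots$ be IID, each consisting of a family size $\hZ$ with $\hP[\hZ=d]=d\,\P[Z=d]/m$, a uniform rank, and $\hZ-1$ independent Galton-Watson trees. Such a sequence encodes a tree $T$ with a marked ray $\xi$, through $\sigma_k=\sigma_{\xi_k}$. For nonnegative $H$ and $G$, the branching property gives
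\begin{equation}\label{eq:many}
\E\sum_{|v|=n}H(\sigma_{v_1},\dots,\sigma_{v_n})\,G(T(v))=m^n\,\hE H(\sigma_1,\dots,\sigma_n)\ \E G(T).
\end{equation}
Taking $G=W$ shows that $\hP(dT,d\xi)=\GW(dT)\lambda_T(d\xi)$.

\subsection{Bernoulli and invasion percolation}

Let $\{U_v\}$ be the weights, and let $\P_*,\E_*$ denote probability and expectation given $T$. A ray is $p$-open if all its weights, apart from that of its first vertex, are at most $p$. The {\em pivot} $\beta(v)$ is the least $p$ for which $T(v)$ has a $p$-open ray. Thus
$$\beta(v)=\min\{U_w\vee\beta(w): w\text{ a child of }v\},\qquad g(T,p)=\P_*[\beta(\rt)\le p].$$
Put $g_v(p)=g(T(v),p)$ and $g(p)=\E g(T,p)$. The function $g$ is continuous, with $g(p_c)=0$ and $g(1)=1$. In particular the minimizing child is almost surely unique.

Once $v$ is invaded, no weight above $\beta(v)$ is ever invaded again. Hence the backbone $\gamma$ always steps to the minimizing child. Only finitely many invaded weights exceed any given $p>p_c$ \cite[Corollary~2.4]{MPR}, so $\beta(\gamma_n)\downarrow p_c$.

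For $v\neq\rt$ define
$$F_v(p):=\prod_{w\text{ sibling of }v}(1-p\,g_w(p))=\P_*\big[U_w\vee\beta(w)>p\text{ for all siblings $w$ of }v\big].$$
This is nonincreasing in $p$ and depends only on $\sigma_v$. Write $F_k=F_{\xi_k}$ and $\Fb(p)=\hE F_1(p)$. Then
\begin{equation}\label{eq:LF}
\Fb(p)=\frac{\phi'(1-pg(p))}{m},\qquad \Lambda_q(p,r)=m\,\hE\big[(m^{1-1/q}p\,F_1(p))^r\big].
\end{equation}

\subsection{A formula for the invasion measure}

Let $\nu_T^y(A):=\P_*[\gamma\in A,\ \beta(\rt)\le y]$, so that $\nu^1_T=\nu_T$. For $|v|=n\ge1$ set
\begin{equation}\label{eq:a}
a_v^y(x):=\int_{[0,1]^n}\one\{R_1\le y\}\prod_{k=1}^nF_{v_k}(R_k)\,du,\qquad R_k:=\max(u_k,\dots,u_n,x).
\end{equation}
This is nonincreasing in $x$ and depends only on $\sigma_{v_1},\dots,\sigma_{v_n}$. Restricting to $u\in[0,x]^n$ gives
\begin{equation}\label{eq:crude}
a_v^1(x)\ge\prod_{k=1}^n x(1-x)^{\deg v_{k-1}} .
\end{equation}

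\begin{lem}\label{lem:formula}
Let $\gamma^v$ be the backbone of $T(v)$. For a Borel set $A$ of rays through $v$,
$$\nu_T^y(A)=\E_*\big[a_v^y(\beta(v));\ \gamma^v\in A\big].$$
In particular, for every $x$,
\begin{equation}\label{eq:compare}
a_v^y(x)\,\nu^x_{T(v)}(A)\le\nu_T^y(A)\le\nu_{T(v)}(A).
\end{equation}
\end{lem}

\begin{proof}
Compute $R_k$ with $u_k=U_{v_k}$ and $x=\beta(v)$. By downward induction on $k$, we have $\gamma_n=v$ if and only if $U_w\vee\beta(w)>R_k$ for every $k\le n$ and every sibling $w$ of $v_k$. In that case $R_k=\beta(v_{k-1})$, and $\gamma$ continues along $\gamma^v$. Now integrate out the weights of the siblings and their subtrees, and then $U_{v_1},\dots,U_{v_n}$.
\end{proof}

\section{Survival function conditioned on the tree}\label{sec:g}

Put $\kappa(p):=p\,\phi'(1-pg(p))=mp\Fb(p)$. This is the offspring mean of the percolation cluster conditioned to be finite, and $\kappa<1$ on $(p_c,1]$. By~\cite[Proposition~2.1]{MPR}, $g(p)\sim2m^3(p-p_c)/\phi''(1)$ as $p\downarrow p_c$, and so $1-\kappa(p)\sim m(p-p_c)$. Together with differentiation of $1-g=\phi(1-pg)$, this gives
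\begin{equation}\label{eq:g}
g(p)\asymp1-\kappa(p)\asymp p-p_c,\qquad \frac{g'(p)}{g(p)}=\frac{m\Fb(p)}{1-\kappa(p)}\qquad(p_c<p<1).
\end{equation}
We also use the bound $g(T,p)\le 2m(p-p_c)\Wb/(1-p)$ of~\cite[Proposition~3.2]{MPR}. As $\Wb\ge1$, it implies
\begin{equation}\label{eq:gW}
g(T,p)\le C(p-p_c)\Wb\qquad(p_c\le p\le1).
\end{equation}
Let $V_k:=1+\sum_w\Wb(w)$, summed over the siblings of $\xi_k$. Finite variance gives $\hE V_1<\infty$. Let $\bar p=(1+p_c)/2$. By \eqref{eq:gW} there is a constant $C_0$ with
\begin{equation}\label{eq:FV}
1-F_k(p)\le-\log F_k(p)\le C_0(p-p_c)V_k\qquad(p_c\le p\le\bar p).
\end{equation}

\begin{lem}\label{lem:near}
Fix $q>1$ and let $\rho(p):=(\hE F_1(p)^q)^{1/q}/\Fb(p)\ge1$. There is $x_0\in(p_c,1)$ such that
$$\Lambda_q(p,q)^{1/q}=\kappa(p)\rho(p)<1\ \text{ on }(p_c,x_0],\qquad\int_{p_c}^{x_0}\frac{\rho-1}{1-\kappa\rho}\,\frac{dg}{g}<\infty .$$
The same $x_0$ serves for all smaller $q>1$.
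\end{lem}

\begin{proof}
Let $p=p_c+\ee\le\bar p$ with $\Fb(p)\ge1/2$. On $[0,2]$ we have $z^q\le1+q(z-1)+C(z-1)^2$. Taking $z=F_1(p)/\Fb(p)$ and using \eqref{eq:FV},
$$\rho(p)-1\le C\,{\rm Var}\,F_1(p)\le C\,\hE\min(1,\ee V_1)^2 .$$
This is $o(\ee)$ by dominated convergence, so $1-\kappa\rho\ge c\ee$ for small $\ee$. By \eqref{eq:g}, the integral is then at most $C\,\hE\int_0^\infty\ee^{-2}\min(1,\ee V_1)^2d\ee=2C\,\hE V_1$. Finally, $\rho$ is nondecreasing in $q$.
\end{proof}

Away from $p_c$ we need a one-sided second order estimate. It comes from a smooth majorant that touches $g(T,\cdot)$ at a given point.

\begin{lem}\label{lem:major}
Fix $p\in(p_c,1)$. On $\{\beta(\rt)\le p\}$ let $L$ be the number of non-root vertices common to all $p$-open rays. Then $\P[\beta(\rt)\le p,\,L\ge n]=g(p)\kappa(p)^n$, and whenever $pe^t\le1$,
$$g(T,pe^t)\le\E_*\big[e^{tL};\ \beta(\rt)\le p\big].$$
\end{lem}

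\begin{proof}
For $|v|=n$, the $\P_*$-probability that $p$-open rays exist and all pass through $v$ is
$$\ell_v=p^ng_v(p)\prod_{k\le n}F_{v_k}(p).$$
So $\P_*[\beta(\rt)\le p,L\ge n]=\sum_{|v|=n}\ell_v$, and the first claim follows from \eqref{eq:many}.

Let $t\le0$. A $pe^t$-open ray requires all $L$ common vertices to have weight at most $pe^t$. Given the set $\{v:U_v\le p\}$, this has probability $e^{tL}$.

Let $t>0$. If $p<\beta(\rt)\le pe^t$, let $v=\gamma_n$ be the first backbone vertex with $\beta(v)\le p$. Then $U_{v_k}\le pe^t$ for $k<n$ and $U_v\in(p,pe^t]$. Also every sibling $w$ of every $v_k$ has $U_w\vee\beta(w)>p$. For fixed $v$ these conditions, with $\beta(v)\le p$, have probability $(e^{tn}-e^{t(n-1)})\ell_v$. Summing over $v\neq\rt$ gives $g(T,pe^t)-g(T,p)\le\E_*[e^{tL}-1;\beta(\rt)\le p]$.
\end{proof}

For $p\in(p_c,1)$ and $r>0$, let $\Q_{p,r}$ be the $\hP$-law of $\sigma_1$ reweighted in proportion to $F_1(p)^r$.

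\begin{cor}\label{cor:second}
There are $A\in\mathbb R$ and $C,t_0>0$, depending on $p$ and $r$, such that
$$\int\frac{F_1(p)}{F_1(pe^t)}\,d\Q_{p,r}\le1+At+Ct^2\qquad(|t|\le t_0).$$
\end{cor}

\begin{proof}
Let $X_t=pe^tg(T,pe^t)$ and $Y_t=p\,\E_*[e^{t(L+1)};\beta(\rt)\le p]$. Then $X_t\le Y_t$ and $X_0=Y_0$. Since $L$ has an exponential tail, for small $|t|$ both
$$\E(Y_t-X_0)^2\quad\text{and}\quad\E\big|Y_t-X_0-tp\,\E_*[L+1;\beta(\rt)\le p]\big|$$
are $O(t^2)$. For small $|t|$ we also have $X_t\le Y_t\wedge\frac{1+p}2$. Expanding $1/(1-z)$ between $X_0$ and $Y_t\wedge\frac{1+p}2$ gives
$$\frac1{1-X_t}\le\frac1{1-X_0}+\frac{Y_t-X_0}{(1-X_0)^2}+C(Y_t-X_0)^2 .$$
Hence $z_t:=\E[(1-X_0)^{r+1}/(1-X_t)]\le z_0+A't+Ct^2$ for some $A'$. The integral in the statement equals $\phi'(z_t)/\phi'(z_0)$. The claim follows because $\phi'$ is increasing, and smooth near $z_0\in(0,1)$.
\end{proof}

\section{Pivot sequence on the backbone}\label{sec:pivot}

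Let $b_k:=\beta(\gamma_{k-1})$ and $h_k:=b_k-p_c$ for $k\ge1$. Let $\Pi$ be the law of $(b_k)$ under $\P$. The symbol $\E_\Pi$ integrates over this sequence only, with any tree or ray in the integrand held fixed.

\subsection{Markov property and Poisson representation}

Part (i) below is \cite[Corollary~4.8]{MPR}, which extends~\cite{AGHS}. For counterparts of part (ii) on other trees see~\cite{Goo,AGK}. We include the derivation because it also gives (iii).

\begin{pr}\label{pr:pivot}
\begin{enumerate}[(i)]
\item The sequence $(b_k)$ is a Markov chain with initial law $dg$. From $x$ it stays put with probability $\kappa(x)$. Otherwise it moves according to $dg$ conditioned on $(p_c,x)$.
\item Its distinct values form a Poisson process on $(p_c,1)$ of intensity $dg/g$. Given these, the multiplicities are independent, and that of $x$ equals $j\ge1$ with probability $(1-\kappa(x))\kappa(x)^{j-1}$.
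\item For fixed $\sigma_1,\dots,\sigma_n$ and any interval $I$,
\begin{equation}\label{eq:mixture}
\E_\Pi\Big[\prod_{k=1}^n\frac{F_k(b_k)}{\Fb(b_k)};\ b_1\le y,\ b_{n+1}\in I\Big]=m^n\int_Ia^y_{\xi_n}(x)\,dg(x).
\end{equation}
\end{enumerate}
\end{pr}

\begin{proof}
The description of $\{\gamma_n=v\}$ in the proof of Lemma~\ref{lem:formula}, together with \eqref{eq:many}, gives
$$\E_\Pi H(b_1,\dots,b_{n+1})=m^n\int dg(x)\int_{[0,1]^n}H(R_1,\dots,R_n,x)\prod_{k=1}^n\Fb(R_k)\,du$$
for $H\ge0$. This contains (iii). Put $R_{n+1}=x$. Under $du$, the law of $R_k$ given $R_{k+1}=z'$ is $z'\delta_{z'}(dz)+\one_{z>z'}dz$. By \eqref{eq:g},
$$dg(z')\,m\Fb(z)\big[z'\delta_{z'}(dz)+\one_{z>z'}dz\big]=dg(z)\Big[\kappa(z)\delta_z(dz')+(1-\kappa(z))\one_{z'<z}\frac{dg(z')}{g(z)}\Big].$$
Applying this for $k=n,\dots,1$ proves (i). By (i), the successive distinct values of $-\log g(b_k)$ are partial sums of IID standard exponentials, and the holding times are geometric. This is (ii).
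\end{proof}

Part (ii) has two consequences. First, if $\rho\ge1$ and $\kappa\rho<1$ on $(p_c,y]$, the exponential formula for Poisson processes gives
\begin{equation}\label{eq:campbell}
\E_\Pi\Big[\prod_{k\ge1}\rho(b_k);\ b_1\le y\Big]=g(y)\exp\int_{p_c}^y\frac{\rho-1}{1-\kappa\rho}\,\frac{dg}g .
\end{equation}
Second, $b_k$ is the $k$th largest point counted with multiplicity, so it is an increasing function of the marked Poisson process. The Harris-FKG inequality~\cite[Theorem~20.4]{LP} therefore shows that bounded decreasing functions of $(b_k)$ are positively correlated under $\Pi$.

\begin{lem}\label{lem:h}
There is $c_1>0$ such that $\Pi[h_k>t]\le e^{-c_1kt}$ and $\Pi[h_k\le t]\le Ckt$ for all $k\ge1$ and $t>0$. Moreover $\sum_kh_k=\infty$ almost surely.
\end{lem}

\begin{proof}
We may assume $p_c+t<1$. The chain starts below $p_c+t$ with probability $g(p_c+t)\asymp t$. From any $x>p_c+t$ it moves below $p_c+t$ with probability $g(p_c+t)(1-\kappa(x))/g(x)\asymp t$. This proves both bounds. If $\sum h_k<\infty$, then $kh_k\to0$ by monotonicity, and the second bound shows that this has probability zero.
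\end{proof}

\subsection{The contribution of pivots near $p_c$}

Define
$$M_n^y:=\E_\Pi\Big[\prod_{k=1}^n\frac{F_k(b_k)}{\Fb(b_k)};\ b_1\le y\Big].$$
By Lemma~\ref{lem:formula}, \eqref{eq:many} and \eqref{eq:mixture}, $M^y_n$ is the density of $\GW(dT)\nu_T^y(d\xi)$ with respect to $\hP$ on the $\sigma$-field generated by $\sigma_1,\dots,\sigma_n$. These $\sigma$-fields together generate $(T,\xi)$.

\begin{pr}\label{pr:near}
Fix $q>1$ and take $x_0$ from Lemma~\ref{lem:near}. Almost surely $\nu_T^{x_0}\ll\lambda_T$. The $L^q(\lambda_T)$ norm $N(T)$ of the density satisfies $\E N(T)^q<\infty$.
\end{pr}

\begin{proof}
The $F_k$ are independent under $\hP$, so Minkowski's integral inequality gives
$$\|M_n^{x_0}\|_{L^q(\hP)}\le\E_\Pi\Big[\prod_{k\le n}\rho(b_k);\ b_1\le x_0\Big].$$
This is bounded in $n$ by \eqref{eq:campbell} and Lemma~\ref{lem:near}. The martingale $M_n^{x_0}$ therefore converges in $L^q(\hP)$ to a density of $\GW(dT)\nu_T^{x_0}(d\xi)$ with respect to $\GW(dT)\lambda_T(d\xi)$. Disintegrate over $T$.
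\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\begin{outline}
The five subsections do the following.
\begin{enumerate}
\item Reduce \eqref{Cq} to finitely many inequalities, and show that its failure is witnessed by at most two values of $p$.
\item Under \eqref{Cq}, bound the contribution of the backbone before its pivot falls below $x_0$.
\item When \eqref{Cq} fails, find vertices that are heavily over-sampled when the pivot stays near the witnessing values.
\item Treat negative powers. Here a family of size $d\gg k$ at depth $k$ lowers the density by a factor of order $k/d$.
\item Show that $D$ is large along rays with smaller families than usual, and small along rays with larger ones.
\end{enumerate}
\end{outline}

\subsection{The condition \eqref{Cq}}

The function $g(T,\cdot)$ is monotone and has a continuous mean, so it is continuous in $L^1(\P)$. Hence $\Lambda_q(\cdot,r)$ is continuous on $[p_c,1]$ for each $r>0$.

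\begin{lem}\label{lem:partition}
Suppose \eqref{Cq} holds and $x_0\in(p_c,1)$. There are $x_0<x_1<\dots<x_J=1$, exponents $q\ge r_1\ge\dots\ge r_J>0$ and $\theta<1$ such that
\begin{equation}\label{eq:partition}
(x_j/x_{j-1})^{r_j}\Lambda_q(x_{j-1},r_j)\le\theta^{r_j}\qquad(1\le j\le J).
\end{equation}
Moreover, $(C_{q'})$ then holds for all $q'>q$ close to $q$. Condition \eqref{Cq} always holds for $q>1$ close to $1$.
\end{lem}

\begin{proof}
By continuity, each $p\in[x_0,1]$ has a neighborhood in which any two points $x<x'$ satisfy $(x'/x)^{r(p)}\Lambda_q(x,r(p))<1$. By Cousin's lemma, $[x_0,1]$ has a finite partition in which each interval lies in the neighborhood of one of its own points. Let $r_j$ be the value of $r(\cdot)$ at the $j$th such point. This gives \eqref{eq:partition}.

For the second claim take $x_0$ from Lemma~\ref{lem:near} with exponent $q+1$. Use $r=q'$ on $(p_c,x_0]$. On $(x_{j-1},x_j]$ use $r=r_j$, noting that there $\Lambda_{q'}(p,r_j)\le(m^{1/q-1/q'}\theta)^{r_j}$.

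For the last claim take $r\equiv q$, and $x_0$ from Lemma~\ref{lem:near} with exponent $2$. On $[x_0,1]$ we have $\Lambda_q(p,q)\le m^{q-1}\kappa(p)$, and $\kappa$ is bounded away from $1$ there.
\end{proof}

For $p\in(p_c,1)$ put $f_p(r):=r^{-1}\log\Lambda_q(p,r)$. By \eqref{eq:LF}, $\log\Lambda_q(p,\cdot)$ is smooth and convex on $(0,\infty)$ and tends to $\log m$ at $0$. Thus $f_p(0+)=\infty$, and $r^2f_p'(r)$ is nondecreasing.

\begin{lem}\label{lem:witness}
If \eqref{Cq} fails, there are $p_c<p'<p<1$ and $r\in(0,q]$ with $f_p(r)\ge0$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $r=q$ and $f_p'(r)<0$;
\item $f_p'(r)=0$;
\item $f_{p'}(r)\ge0$ and $f_p'(r)<0<f_{p'}'(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_p=\{r\in(0,q]:\Lambda_q(p,r)<1\}$, a relatively open subinterval of $(0,q]$. Since $\Lambda_q(1,r)=m^{r(1-1/q)}\P[Z=1]$, the set $I_1$ contains all small $r$. If some $I_p$ is empty, then $p<1$, and a minimizer of $f_p$ on $(0,q]$ gives (a) or (b), with $p'$ arbitrary.

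Otherwise let $\alpha^-(p)<\alpha^+(p)$ be the endpoints of $I_p$. By continuity of $\Lambda_q(\cdot,r)$, the function $\alpha^-$ is upper and $\alpha^+$ is lower semicontinuous. Take $x_0$ from Lemma~\ref{lem:near}. Then $\alpha^+(p')-\alpha^-(p)$ attains a minimum $2\eta$ over $x_0\le p'\le p\le1$. If $\eta>0$, the function equal to $q$ on $(p_c,x_0)$ and to $\eta+\sup_{[p,1]}\alpha^-$ at $p\ge x_0$ would verify \eqref{Cq}.

Hence $r:=\alpha^+(p')\le\alpha^-(p)$ for some $p'\le p$. Necessarily $p'<p<1$ and $0<r<q$. So $r$ lies in neither $I_p$ nor $I_{p'}$, which means $f_p(r),f_{p'}(r)\ge0$. Now $f_p$ is negative somewhere to the right of $r$, and $f_{p'}$ is negative somewhere to the left. Monotonicity of $r^2f'(r)$ gives (c).
\end{proof}

\subsection{Sufficiency of \eqref{Cq}}

\begin{pr}\label{pr:suff}
If \eqref{Cq} holds, then almost surely $\nu_T$ has a density in $L^q(\lambda_T)$.
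\end{pr}

\begin{proof}
Take $x_0$ from Lemma~\ref{lem:near} and the partition from Lemma~\ref{lem:partition}. Let $v=\gamma_n$ be the first backbone vertex with $\beta(v)\le x_0$. There is a sequence ${\bf j}=(j_1\ge\dots\ge j_n)$ in $\{1,\dots,J\}$ with $b_k\in(x_{j_k-1},x_{j_k}]$. This forces $U_{v_k}\le x_{j_k}$, and $U_w\vee\beta(w)>x_{j_k-1}$ for all siblings $w$ of $v_k$. By independence we get the inequality of measures
$$\nu_T\le\sum_{n\ge0}\ \sum_{j_1\ge\dots\ge j_n}\ \sum_{|v|=n}\Big(\prod_{k=1}^nx_{j_k}F_{v_k}(x_{j_k-1})\Big)\,\nu^{x_0}_{T(v)} .$$
By Proposition~\ref{pr:near}, the innermost sum has a density with respect to $\lambda_T$. Let $N_{\bf j}(T)$ be its $L^q(\lambda_T)$ norm, so $N_\emptyset=N$. It suffices to show $\sum_{\bf j}N_{\bf j}<\infty$.

Write ${\bf j}'=(j_2,\dots,j_n)$. On rays through a child $v$ of the root, $\lambda_T=\lambda_{T(v)}/m$. Therefore
$$N_{\bf j}(T)^q=\sum_{|v|=1}\Big(m^{1-1/q}x_{j_1}F_v(x_{j_1-1})\,N_{{\bf j}'}(T(v))\Big)^q .$$
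Raise this to the power $r_{j_1}/q\le1$, use subadditivity, and apply \eqref{eq:many}, \eqref{eq:LF} and \eqref{eq:partition}. With $\|X\|_r=(\E X^r)^{1/r}$, the result is
$$\|N_{\bf j}\|_{r_{j_1}}\le\theta\,\|N_{{\bf j}'}\|_{r_{j_1}} .$$
Now $\|X\|_r$ is nondecreasing in $r$, and $r_J\le r_{j_1}\le\dots\le r_{j_n}\le q$. Induction gives $\|N_{\bf j}\|_{r_J}\le\theta^n\|N\|_q$. There are at most $(n+1)^J$ sequences of length $n$. So with $t=r_J\wedge1$,
$$\E\Big(\sum_{\bf j}N_{\bf j}\Big)^t\le\|N\|_q^t\sum_n(n+1)^J\theta^{nt}<\infty .$$
\end{proof}

Since \eqref{Cq} holds for $q$ near $1$, the density $M:=d\nu_T/d\lambda_T=D/W$ always exists. It follows that $M_n^1\to M$ almost surely under $\hP$.

\subsection{Necessity of \eqref{Cq}}

We first quantify the gain from letting the pivot fluctuate around $p$.

\begin{lem}\label{lem:gain}
Fix $p_c<p'<p<y<1$ and $r>0$. Let $\sigma_1,\dots,\sigma_n$ be IID with law $\Q_{p,r}$, and put $j=\lfloor n^{1/4}\rfloor$. For large $n$, with probability at least $1-Cn^{-4}$,
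\begin{equation}\label{eq:gain}
a^y_{\xi_n}(p')\ge n^{-4}\,2^{j}\prod_{k=1}^npF_k(p).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi$ be the sum of Lebesgue measure on $(0,\infty)$ and a unit atom at $0$. In \eqref{eq:a} put $R_{n+1}=x$ and $z_k=\log(R_k/R_{k+1})$. Given $R_{k+1}$, the law of $z_k$ is $R_k\,\chi(dz_k)$ on $\{R_k\le1\}$. Hence
$$a^y_{\xi_n}(x)=\int\one\{R_1\le y\}\prod_{k=1}^nR_kF_k(R_k)\ \chi^{\otimes n}(dz),\qquad R_k=xe^{z_k+\dots+z_n}.$$
Let $\delta=2n^{-1/2}$ and $B=\{z:\sum z_k\le\delta\}$. Counting only vectors with exactly $j$ nonzero entries,
$$\chi^{\otimes n}(B)\ge\binom nj\frac{\delta^j}{j!}\ge\Big(\frac{n\delta}{j^2}\Big)^j\ge2^j .$$
Let $\pi$ be the normalized restriction of $\chi^{\otimes n}$ to $B$, and write $R_k=pe^{t_k}$. Choose the deterministic $x\in[pe^{-\delta},p]$ for which $\sum_k\E_\pi t_k=0$. Then $|t_k|\le\delta$ on $B$. For large $n$ we have $x\ge p'$ and $R_1\le y$ on $B$. Jensen's inequality gives
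$$a^y_{\xi_n}(p')\ge a^y_{\xi_n}(x)\ge2^je^{-\Delta}\prod_{k=1}^npF_k(p),\qquad\Delta:=\sum_{k=1}^n\E_\pi\log\frac{F_k(p)}{F_k(pe^{t_k})}.$$
The summands of $\Delta$ are independent. By Jensen's inequality in each summand and Corollary~\ref{cor:second}, the mean of $e^\Delta$ is at most
$$\prod_{k=1}^n(1+A\,\E_\pi t_k+C\delta^2)\le e^{Cn\delta^2}=e^{4C}.$$
Markov's inequality finishes the proof.
\end{proof}

\begin{pr}\label{pr:nec}
If \eqref{Cq} fails, then $\int M^q\,d\lambda_T=\infty$ almost surely.
\end{pr}

\begin{proof}
Take $p,p',r$ from Lemma~\ref{lem:witness} and fix $y\in(p,1)$. Given $n$, let $p^{(k)}=p$ for $k\le n$ and $p^{(k)}=p'$ for $k>n$. Define
$$S_k:=\sum_{i=1}^k\Big[\log\big(m^{1-1/q}p^{(i)}F_i(p^{(i)})\big)-f_{p^{(i)}}(r)\Big].$$
Let $\Q$ make the $\sigma_k$ independent with laws $\Q_{p^{(k)},r}$. By \eqref{eq:LF}, the density of $\Q$ with respect to $\hP$ on the first $k$ coordinates is $m^ke^{rS_k}$. Under $\Q$ the steps of $S$ are independent, integrable and bounded above, and the $k$th has mean $rf'_{p^{(k)}}(r)$.

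\medskip\noindent{\em Step 1: a barrier event.} We claim there is a constant $K\ge1$, exceeding all the steps, with the following property. For infinitely many $n$ there is $n'\in[n,Kn]$ such that the event
\begin{equation}\label{eq:barrier}
S_k\le K\text{ for all }k\le n',\qquad\text{and}\qquad S_{n'}\ge-K\text{ if }r<q
\end{equation}
has $\Q$-probability at least $n^{-3}$. In cases (a) and (b) we take $n'=n$.

In case (a) the drift is negative, so the probability is at least $1/2$ for large $K$.

In case (b) the walk is centered, hence recurrent by the Chung-Fuchs theorem. So $\Q[|S_n|\le1]$ is not summable, and it is at least $n^{-2}$ for infinitely many $n$. If $|S_n|\le1$, rotating the steps cyclically to start at the maximum of the path makes all partial sums at most $1$. By exchangeability, \eqref{eq:barrier} has probability at least $n^{-1}\Q[|S_n|\le1]$.

In case (c) the drift is negative up to time $n$ and positive afterwards. Let $\tau$ be the first $k\ge n$ with $S_k\ge0$. For large $K$ and $n$, the law of large numbers shows that with probability at least $1/2$ we have $\max_{k\le n}S_k\le K$ and $\tau\le Kn$. Then \eqref{eq:barrier} holds with $n'=\tau$. Some fixed $n'$ therefore gives probability at least $1/(2Kn)$.

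From now on $n$ is large and belongs to this infinite set.

\medskip\noindent{\em Step 2: second moment.} By Lemma~\ref{lem:gain}, the intersection of \eqref{eq:gain} and \eqref{eq:barrier} has $\Q$-probability at least $n^{-3}/2$. Fix $\eta>0$ with $\P[g(T,p')^qW^{1-q}\ge\eta]>0$. Call a vertex $v$ of depth $n'$ {\em good} if $(\sigma_{v_k})$ satisfies \eqref{eq:gain} and \eqref{eq:barrier}, and $g_v(p')^qW(v)^{1-q}\ge\eta$. Let $S_k(v)$ be the walk along the path to $v$, and put
$$Y:=\sum_{v\text{ good}}e^{rS_{n'}(v)} .$$
By \eqref{eq:many}, $cn^{-3}\le\E Y\le1$.

The diagonal terms contribute at most $e^{rK}$ to $\E Y^2$. Now consider good $v\ne v'$ whose last common ancestor $u$ has depth $k$. Bound one copy of $S_k(u)$, and both steps leaving $u$, by $K$. This gives
$$e^{rS_{n'}(v)}e^{rS_{n'}(v')}\le e^{3rK}\,e^{rS_k(u)}\,e^{r(S_{n'}(v)-S_{k+1}(v))}\,e^{r(S_{n'}(v')-S_{k+1}(v'))}.$$
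The last three factors depend respectively on the tree outside $T(u)$, on $T(v_{k+1})$, and on $T(v'_{k+1})$. These are independent, and each of the three corresponding sums has mean one by \eqref{eq:many}. The mean number of ordered pairs of children of $u$ is $\phi''(1)$. So each $k$ contributes at most $e^{3rK}\phi''(1)$, and $\E Y^2\le Cn$. The Paley-Zygmund inequality yields $\P[Y\ge cn^{-3}]\ge cn^{-7}$.

Let $v$ be good. Use \eqref{eq:compare} with $x=p'$, restrict \eqref{eq:a} to $u_k\le p'$ for $k>n$, and apply \eqref{eq:gain}. Since $f_{p^{(k)}}(r)\ge0$ for $k\le n'$,
$$\nu_T^y(v)\ge g_v(p')\,n^{-4}2^j\prod_{k=1}^{n'}p^{(k)}F_{v_k}(p^{(k)})\ge g_v(p')\,n^{-4}2^j\,m^{-n'(1-1/q)}e^{S_{n'}(v)} .$$
By \eqref{eq:barrier}, $e^{qS_{n'}(v)}\ge c\,e^{rS_{n'}(v)}$. Hence, with probability at least $cn^{-7}$,
\begin{equation}\label{eq:success}
\sum_{|v|=n'}\nu_T^y(v)^q\lambda_T(v)^{1-q}\ge c\,(n^{-4}2^j)^q\,Y\ge2^j .
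\end{equation}

\noindent{\em Step 3: independent trials.} Let $\ell=\lceil9\log_mn\rceil$. Consider the vertices $u$ of depth $\ell$ with $\sum_{k<\ell}\deg u_k\le2\ell\,\hE\hZ$. By \eqref{eq:many} and the law of large numbers, the expected number of other vertices at depth $\ell$ is $o(m^\ell)$. As $W>0$, with probability tending to one there are at least $n^8$ such $u$. Their subtrees are independent of the first $\ell$ generations. So with probability tending to one, one of these subtrees $T(u)$ satisfies \eqref{eq:success}. By \eqref{eq:crude}, $a_u^1(y)\ge n^{-C}$. Jensen's inequality and \eqref{eq:compare} now give
$$\int M^q\,d\lambda_T\ge\sum_{|w|=\ell+n'}\nu_T(w)^q\lambda_T(w)^{1-q}\ge n^{-Cq}\,2^{\lfloor n^{1/4}\rfloor}.$$
Let $n\to\infty$ along the chosen set.
\end{proof}

Propositions~\ref{pr:suff} and~\ref{pr:nec} prove the dichotomy in Theorem~\ref{th:main}(i). The spaces $L^q(\mu_T)$ are nested, so the admissible $q$ form an interval. By Lemma~\ref{lem:partition} it is nonempty and has no largest element. This proves (i).

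\subsection{Negative powers}

For fixed $\eta,K>0$ and $B>1$, summing $k^{-s}$ between orders $\log x$ and $x$ gives
\begin{equation}\label{eq:Phi}
\sum_{k\ge1}(x/k)^s\,\one\{\eta k<x\le KB^k\}\asymp\Phi_s(x)\qquad(x\to\infty).
\end{equation}

\begin{pr}\label{pr:negsuff}
If $\E[Z\Phi_s(Z)]<\infty$, then $\int M^{-s}d\lambda_T<\infty$ almost surely.
\end{pr}

\begin{proof}
We first check that $\hE\Phi_s(V_1)<\infty$. This is already known for $s<1$. For $s\ge1$ the hypothesis gives $\E Z^{s+1/2}<\infty$, hence $\E\Wb^{s+1/2}<\infty$. Since $V_1\ge\hZ$, we have $\Phi_s(V_1)\le C\Phi_s(\hZ)(V_1/\hZ)^{s+1/2}$. By convexity the last factor has conditional mean at most $\E\Wb^{s+1/2}$ given $\hZ$, and the claim follows.

Let $\eta=c_1/(2sC_0)$. Call $k$ {\em heavy} if $V_k>\eta k$ and {\em light} otherwise. Let $\mathcal H$ be generated by the set of heavy indices and by the $\sigma_k$ with $k$ heavy. Given $\mathcal H$, the light $\sigma_k$ are independent, each conditioned on $V_k\le\eta k$. Put $\omega_k=\hE[V_1^2\mid V_1\le\eta k]$, taken to be $0$ if the condition is null. Since $\hE V_1<\infty$,
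\begin{equation}\label{eq:series}
\sum_k\hP[V_1>\eta k]<\infty,\qquad\sum_k\omega_k/k^2<\infty .
\end{equation}

Let $k$ be light, $p=p_c+h\le\bar p$ and $Y=-\log F_k(p)$. Write $\E'$ for expectation given $\mathcal H$. By \eqref{eq:FV}, $0\le sY\le c_1kh/2$ and $\E'Y^2\le C_0^2h^2\omega_k$. Taylor's formula gives
$$\Fb(p)\le\hP[V_1>\eta k]+1-\E'Y+\E'Y^2,\qquad\E'e^{sY}\le1+s\E'Y+s^2e^{c_1kh/2}\E'Y^2 .$$
Using $1+z\le e^z$, the first order terms cancel:
\begin{equation}\label{eq:light}
\E'\big(F_k(p)/\Fb(p)\big)^{-s}\le\exp\Big(s\,\hP[V_1>\eta k]+C\omega_kh^2e^{c_1kh/2}\Big).
\end{equation}

By Lemma~\ref{lem:h} and \eqref{eq:series}, $\Xi:=\sum_k\omega_kh_k^2e^{c_1kh_k/2}$ has finite $\Pi$-mean. So for a large constant $C_1$, the decreasing event $G=\{b_1\le\bar p,\ \Xi\le C_1\}$ has positive probability. Set
$$\Theta=\one_G\prod_{k\le n\text{ heavy}}F_k(b_k),\qquad\Upsilon=\prod_{k\le n\text{ light}}\frac{F_k(b_k)}{\Fb(b_k)} .$$
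Then $M_n^1\ge\E_\Pi[\Theta\Upsilon]$. Jensen's inequality gives $(M_n^1)^{-s}\le(\E_\Pi\Theta)^{-s-1}\E_\Pi[\Theta\Upsilon^{-s}]$. By \eqref{eq:light},
$$\E'(M_n^1)^{-s}\le C(\E_\Pi\Theta)^{-s}.$$
All factors of $\Theta$ are decreasing in $(b_k)$, so the Harris-FKG inequality gives $\E_\Pi\Theta\ge\Pi[G]\prod\E_\Pi F_k(b_k)$, the product being over heavy $k\le n$. For heavy $k$, by \eqref{eq:FV} and Lemma~\ref{lem:h},
$$\E_\Pi F_k(b_k)\ge e^{-C_0}\,\Pi\big[h_k\le(\bar p-p_c)/V_k\big]\ge ck/V_k .$$

Let $\Omega_K\in\mathcal H$ be the event that $V_k\le K(2m)^k$ for all heavy $k$. The preceding bounds and independence give
$$\hE\big[(M_n^1)^{-s};\Omega_K\big]\le C\prod_{k\ge1}\Big(1+C\,\hE\big[(V_1/k)^s;\ \eta k<V_1\le K(2m)^k\big]\Big).$$
The product is finite by \eqref{eq:Phi}. By Fatou's lemma, $\hE[M^{-s};\Omega_K]<\infty$ for every integer $K$. Finally, $\sum_w(2m)^{-|w|}\Wb(w)$ has finite mean. So for almost every $T$ there is a $K$ such that every ray of $T$ belongs to $\Omega_K$.
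\end{proof}

\begin{pr}\label{pr:negnec}
If $\E[Z\Phi_s(Z)]=\infty$, then $\int M^{-s}d\lambda_T=\infty$ almost surely.
\end{pr}

\begin{proof}
Let $a_v^*=\lim_{x\downarrow p_c}a_v^1(x)$. Lemma~\ref{lem:formula} gives $\nu_T(v)\le a_v^*$. By \eqref{eq:mixture} and Lemma~\ref{lem:h},
$$m^ng(x)\,\hE a^1_{\xi_n}(x)\le\Pi[b_{n+1}\le x]\le Cn(x-p_c),$$
so $\hE a^*_{\xi_n}\le Cnm^{-n}$.

Call $v$ {\em large} if $\deg v>|v|+K$. Let $\mathcal V$ be the set of large $v\ne\rt$ that have no large strict ancestor and satisfy
$$a_v^*\le K|v|m^{-|v|},\qquad W(v)\ge\deg v/(2m).$$
Choose $K$ so large that $\sum_{n\ge0}\hP[\hZ>n+K]\le1/4$, that $\hP[a^*_{\xi_n}>Knm^{-n}]\le1/4$ for all $n\ge1$, and that $\P[W\ge d/(2m)\mid\deg\rt=d]\ge1/2$ for all $d>K$. The last is possible by the law of large numbers. No ray meets $\mathcal V$ twice, so Jensen's inequality gives
$$\int M^{-s}d\lambda_T\ge\sum_{v\in\mathcal V}\lambda_T(v)^{1+s}\nu_T(v)^{-s}\ge c\sum_{v\in\mathcal V}\psi_{|v|}(\deg v),$$
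where $\psi_n(d):=m^{-n}n^{-s}d^{1+s}\one\{n+K<d\le m^{n/(1+s)}\}\le1$.

Let $X_\ell$ be the last sum restricted to $|v|\le\ell$. Let $X_\ell'\ge X_\ell$ be the same sum over all vertices with $1\le|v|\le\ell$. By \eqref{eq:Phi} and the hypothesis,
$$e_\ell:=\E X_\ell'=\sum_{n=1}^\ell m^n\E\psi_n(Z)\to\infty .$$
By \eqref{eq:many} and the choice of $K$, $\E X_\ell\ge e_\ell/4$. Also, $X_\ell'$ is the sum of $\sum_{n=1}^\ell Z_n\E\psi_n(Z)\le\Wb e_\ell$ and a centered martingale of variance at most $e_\ell$. So $\E X_\ell^2\le C(e_\ell^2+e_\ell)$. By the Paley-Zygmund inequality, the integral is infinite with positive probability. By the upper bound in \eqref{eq:compare}, it is infinite for $T$ as soon as it is infinite for some $T(v)$. Now apply \eqref{eq:01}.
\end{proof}

This proves Theorem~\ref{th:main}(ii).

\subsection{Completing the argument}

It remains to prove (iii). Each ratio $\nu_T(v)/\lambda_T(v)$ lies between the essential infimum and supremum of $M$. We follow these ratios along atypical rays.

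\medskip\noindent{\em The supremum.} Under $\tP$, let $T$ have law $\GW$ and let $\xi$ move to a uniformly chosen child at each step. The $\sigma_k$ are then IID with $Z$ in place of $\hZ$, and $T(\xi_n)$ is a Galton-Watson tree independent of $\sigma_1,\dots,\sigma_n$. By \eqref{eq:gW}, as $p\downarrow p_c$,
$$-\tE\log F_1(p)\sim(m-1)\,pg(p),\qquad-\log\Fb(p)\sim\frac{\phi''(1)}m\,pg(p).$$
Here $\phi''(1)/m-(m-1)={\rm Var}(Z)/m>0$. So there are $\theta\in(0,1)$ and $y\in(p_c,1)$ such that $-\tE\log F_1\le-\theta^2\log\Fb$ on $(p_c,y]$.

Let $G_n=\{b_1\le y,\ \eta/n<h_{n+1}\le1/(\eta n)\}$. By Lemma~\ref{lem:h}, we may fix $\eta>0$ so small that $\Pi[G_n,\,h_k>\eta/k]\ge g(y)/2$ for all $k\le n$. Put
$$\Gamma_n=-\sum_{k\le n}\E_\Pi[\log\Fb(b_k)\mid G_n],\qquad\Gamma_n'=-\sum_{k\le n}\E_\Pi[\log F_k(b_k)\mid G_n].$$
Then $\Gamma_n\ge c\log n$, while $\Gamma'_n\ge0$ and $\tE\Gamma_n'\le\theta^2\Gamma_n$. Hence $\Gamma_n'\le\theta\Gamma_n$ with probability at least $1-\theta$. Let $x=p_c+\eta/n$. On that event, \eqref{eq:mixture} and Jensen's inequality give
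$$\frac Cn\,m^na^y_{\xi_n}(x)\ge\Pi[G_n]\,e^{\Gamma_n-\Gamma_n'}\ge cn^{c}.$$
Independently, $g_{\xi_n}(x)\ge cW(\xi_n)/n$ with probability bounded below. This follows from \eqref{eq:g}, \eqref{eq:gW} and the Paley-Zygmund inequality for $g_{\xi_n}(x)$, with Markov's inequality for $W(\xi_n)$.

By \eqref{eq:compare}, $\nu_T^y(\xi_n)/\lambda_T(\xi_n)\ge cn^c$ with probability bounded below. So $\nu_T^y$ has an unbounded density with positive probability. By \eqref{eq:01}, \eqref{eq:crude} and \eqref{eq:compare}, $M$ is almost surely unbounded.

\medskip\noindent{\em The infimum.} Let $d_0$ be the least value of $Z$. Fix $\ee\in(0,1)$ with $(1+\ee)^2<m$, and put
$$\zeta(d)=1+\ee\big(\one\{d>d_0\}-\hP[\hZ>d_0]\big).$$
Now let $\tP$ make the $\sigma_k$ IID, with density $\zeta(\hZ)$ relative to their law under $\hP$. By \eqref{eq:many}, the first $n$ generations of $T$ have density $Y_n=m^{-n}\sum_{|v|=n}\prod_{k<n}\zeta(\deg v_k)$ with respect to $\GW$. Splitting at the root gives $\E Y_{n+1}^2\le m^{-1}(1+\ee)^2\E Y_n^2+C$. So $Y_n$ is bounded in $L^2$, and the law of $T$ under $\tP$ has a density $Y(T)$ with respect to $\GW$.

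With $z=1-pg(p)$ and covariance under $\hP$,
$$\tE F_1(p)-\Fb(p)=\ee\,{\rm Cov}\big(\one\{\hZ>d_0\},z^{\hZ-1}\big)\le-c(1-z)z^{d_0-1}\le-c(p-p_c)\Fb(p).$$
The tree $T(\xi_n)$ has law $Y\,d\GW$ and is independent of $\sigma_1,\dots,\sigma_n$. By Lemma~\ref{lem:formula}, \eqref{eq:mixture} and Lemma~\ref{lem:h},
$$\tE\,\frac{m^n\nu_T(\xi_n)}{Y(T(\xi_n))}\le m^n\int\tE a^1_{\xi_n}(x)\,dg(x)=\E_\Pi\prod_{k\le n}\frac{\tE F_1(b_k)}{\Fb(b_k)}\le\E_\Pi e^{-c(h_1+\dots+h_n)}\to0 .$$
The ratio $Y(T(\xi_n))/W(\xi_n)$ is finite and its law does not depend on $n$. Hence $\nu_T(\xi_n)/\lambda_T(\xi_n)\to0$ in $\tP$-probability. So $\operatorname{ess\,inf}M=0$ with positive $\GW$-probability, and then almost surely by \eqref{eq:01} and the upper bound in \eqref{eq:compare}. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Proof of Proposition~\ref{pr:examples}}\label{sec:ex}

(a) Let $b=6d/5$ and $x=pg(p)$. From $g(p)=x\int_0^1\phi'(1-tx)\,dt$ we get $1/(mp)\ge\int_0^1(1-tx)^b\,dt$. By Jensen's inequality,
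$$\log(mp)\le b\sum_{i\ge1}\frac{x^i}{i(i+1)}\le\frac{bx(1+x)}2 .$$
Use this for $x\le1/2$, and use $\log(mp)\le\log b$ for $x>1/2$. For large $d$ we obtain
\begin{equation}\label{eq:ex}
\log(mp)\le0.9\,d\,x\qquad(p_c<p\le1).
\end{equation}

We claim that $\E g(T,p)^2\le6g(p)^2$. For $p\ge2/m$ this holds because \eqref{eq:ex} gives $g(2/m)\ge1/3$. For $p\le2/m$, the bound $g(T,p)\le p\sum_{|v|=1}g_v(p)$ gives $\E g(T,p)^2\le(4/m)\E g(T,p)^2+4.8\,g(p)^2$, which suffices when $m\ge20$.

Let $r_0=1/(60x)$, a decreasing function of $p$. Then
$$\E(1-pg(T,p))^{r_0}\le\E e^{-r_0pg(T,p)}\le1-\tfrac1{60}+\tfrac3{3600}\le e^{-0.95/60}.$$
Since $\phi'(z)\le mz^{d-1}$, this and \eqref{eq:ex} give, for large $d$,
$$m\,\hE\big[(mpF_1(p))^{r_0}\big]\le m\exp\Big(\frac{0.9d-0.95(d-1)}{60}\Big)<1 .$$
If $r_0\le q$, it follows that $\Lambda_q(p,r_0)<1$. If $q<r_0$, then $\Lambda_q(p,q)=\hE[(mpF_1(p))^q]<1$ by Jensen's inequality. So $r=q\wedge r_0$ verifies \eqref{Cq} for every $q$.

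\medskip\noindent(b) Fix $q>1$. At $p=1/2$ we have $2(3^{1-1/q}p)^q=(3/2)^{q-1}$, so we may fix $p\in(1/3,1/2)$ with $2(3^{1-1/q}p)^q>1$. Since $g(p)\le2pg(p)+1/n$, we have $g(p)\to0$ as $n\to\infty$. For $r\le q$ we have $\E(1-pg(T,p))^r\ge1-qg(p)$, and also $\phi'(z)\ge2(1-1/n)z$. Therefore
$$\liminf_{n\to\infty}\ \inf_{0<r\le q}\Lambda_q(p,r)\ge2\min\{1,(3^{1-1/q}p)^q\}>1,$$
and \eqref{Cq} fails for large $n$. \qed

\section*{Notation}

\begin{tabular}{lll}
$\Lambda_q,\ \Phi_s$ & functions in the two criteria & Section 1\\
$\mu_T,\ \lambda_T$ & limit-uniform measure, and $W\mu_T$ & Section 2.1\\
$\hP,\ \xi,\ \sigma_k$ & size-biased law, marked ray, data of the siblings of $\xi_k$ & Section 2.1\\
$\beta(v),\ \gamma$ & pivot and backbone & Section 2.2\\
$F_k(p),\ \Fb(p)$ & chance that no sibling of $\xi_k$ percolates, and its mean & Section 2.2\\
$\nu_T^y,\ a_v^y$ & invasion measure on $\{\beta(\rt)\le y\}$, weight of the path to $v$ & Section 2.3\\
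$\kappa,\ V_k$ & $p\,\phi'(1-pg(p))$, and size of the subtrees beside $\xi_k$ & Section 3\\
$b_k,\ h_k,\ \Pi$ & $\beta(\gamma_{k-1})$, its excess over $p_c$, and the law of $(b_k)$ & Section 4\\
$M,\ D$ & $d\nu_T/d\lambda_T$ and $d\nu_T/d\mu_T$ & Section 5.2
\end{tabular}

\end{document}
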